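\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\title{Minimal doubling in compact Lie groups via the heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a compact connected Lie group of positive dimension with Haar probability measure $\mu$, and let $q$ be the least codimension of a proper closed subgroup. Machado proved that, for every $\epsilon>0$, non-empty compact sets $A,B$ of small enough measure satisfy
\[\mu(AB)^{1/q}\geq(1-\epsilon)\left(\mu(A)^{1/q}+\mu(B)^{1/q}\right).\]
The case $A=B$ is the Breuillard--Green conjecture. We give a short proof. A maximum principle for the heat equation replaces optimal transport, and one application of the Peter--Weyl theorem replaces the multi-scale analysis of approximate subgroups.
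\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a compact connected Lie group of dimension $d_G>0$, with Haar probability measure $\mu$. We are interested in how much larger than $A$ the product set $A^2$ has to be when $A\subset G$ has small measure. Let $d_M$ be the largest dimension of a proper closed subgroup and put
\[q:=d_G-d_M.\]
Squaring a thin neighbourhood of a closed subgroup of codimension $q$ doubles its radius, and so multiplies its measure by about $2^q$. Breuillard and Green conjectured that in $\SO_3(\mathbb R)$, where $q=2$, no small set does asymptotically better \cite{Green}. Jing, Tran and Zhang proved this \cite{JTZ}, and Machado then settled the question for every $G$.

\begin{theorem}[Minimal doubling, \cite{Machado}]\label{thm:doubling}
For every $\epsilon>0$ there is $\alpha>0$ such that every compact $A\subset G$ with $\mu(A)\leq\alpha$ satisfies
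\[\mu(A^2)\geq(2^q-\epsilon)\mu(A).\]
\end{theorem}

This is the case $A=B$ of an inequality for two sets.

\begin{theorem}[Brunn--Minkowski inequality, \cite{Machado}]\label{thm:BM}
For every $\epsilon>0$ there is $\alpha>0$ such that all non-empty compact $A,B\subset G$ with $\mu(A),\mu(B)\leq\alpha$ satisfy
\[\mu(AB)^{1/q}\geq(1-\epsilon)\left(\mu(A)^{1/q}+\mu(B)^{1/q}\right).\]
\end{theorem}

The purpose of this paper is to give a short proof of both theorems. The only structural information we need is the following qualitative version of the inverse theorem of \cite{Machado}, for which we also give a new proof. Here $d$ is a bi-invariant Riemannian distance on $G$.

\begin{theorem}[Concentration near a subgroup]\label{thm:inverse}
Suppose that $G$ is semi-simple and let $K\geq1$. Let $A_n,B_n\subset G$ be compact sets whose measures are positive and tend to $0$, and which satisfy $\mu(A_nB_n)\leq K\sqrt{\mu(A_n)\mu(B_n)}$. Then there are a proper closed subgroup $H$ and a finite set $F\subset G$ such that, along a subsequence,
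\[\max\left\{d(x,FH) : x\in A_n\cup B_n^{-1}\right\}\longrightarrow0.\]
\end{theorem}

\subsection{Earlier work}
Kemperman \cite{Kemperman} proved that non-empty compact subsets of a compact connected group satisfy
\begin{equation}\label{eq:kemperman}
\mu(AB)\geq\min\{1,\mu(A)+\mu(B)\}.
\end{equation}
This gives Theorem \ref{thm:BM} unless $G$ is semi-simple. The argument of \cite{JTZ} for $\SO_3(\mathbb R)$ goes through ultraproducts and Lie models.

The only proof we know for general $G$ is that of \cite{Machado}. It has two parts. The first shows that small approximate subgroups lie near proper subgroups. It combines a multi-scale analysis, shrinking commutators and de Saxc\'e's escape estimates, and then runs an induction on the simple factors which uses the stability of almost homomorphisms. The second part proves a local Brunn--Minkowski inequality by optimal transport, averages it along a subgroup, and sums over a disjoint family of cosets. That proof also gives an explicit threshold $\alpha$, which ours does not. A sequel \cite{MachadoAsym} builds on it to obtain stability and the optimal order of the error term, for simple groups and sets of comparable measure.

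\subsection{The methods}
We keep Machado's division of the problem: first locate a subgroup, starting from Tao's product set theorem, and then average along it. His device of fixing the most concentrated part of one of the two sets also reappears in Proposition \ref{prop:near}. The main argument in each part is different.

For the second part we use an inequality which holds on the whole group and has no error term. Let $P_t=e^{t\Delta}$ be the heat semigroup of the bi-invariant metric.

\begin{theorem}[Heat flow and product sets]\label{thm:heat}
Let $A,B\subset G$ be non-empty and compact, and let $0<\lambda<1$. For all $t>0$ and $x,y\in G$,
\[P_t\mathbf 1_{AB}(xy)\geq\left(P_{\lambda^2t}\mathbf 1_A(x)\right)^{\lambda}\left(P_{(1-\lambda)^2t}\mathbf 1_B(y)\right)^{1-\lambda}.\]
\end{theorem}

In Euclidean space this is Borell's approach to the Pr\'ekopa--Leindler inequality \cite{Borell00,Borell03}; see also Barthe and Huet \cite{BartheHuet}. Our observation is that their maximum principle argument needs only a bi-invariant metric, and not commutativity. The exponent in Theorem \ref{thm:BM} then comes from the fact that heat released from a subgroup of codimension $k$ has height of order $t^{-k/2}$.

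For the first part, we thicken a small approximate subgroup until its measure reaches a fixed level $\eta$. Since balls are invariant under conjugation, the thickened set still has bounded growth. By quasirandomness, its cube contains a ball whose radius depends only on $\eta$. It follows at once that Hausdorff limits of small approximate subgroups have measure zero, and Cartan's theorem then supplies the subgroup.

The quasirandomness argument in Lemma \ref{lem:ball} is that of Gowers \cite{Gowers} and Nikolov--Pyber \cite{NikolovPyber}. Versions for compact Lie groups appear in \cite{deSaxce,GowersLong}. Such estimates are used alongside the multi-scale analysis in \cite{MachadoAsym}, and in the structure theory of approximate groups recently announced by Jing and Tran \cite{JingTran}. Lemma \ref{lem:null} is not new either: it follows from Machado's closed approximate subgroup theorem \cite{MachadoClosed}, see also Hrushovski and Rodr\'iguez Fanlo \cite[Lem.~29]{HRF}. We prove both lemmas in full.

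\subsection{Outline}
Theorem \ref{thm:heat} is proved in \S\ref{sec:heat} and Theorem \ref{thm:inverse} in \S\ref{sec:approx}. These two sections are independent. They are combined in \S\ref{sec:products}, and \S\ref{sec:remarks} contains some comments. Besides textbook facts on representations and heat kernels, we quote three results: Kemperman's inequality \eqref{eq:kemperman}, Tao's Theorem \ref{thm:tao} and Cartan's Theorem \ref{thm:cartan}.

\subsection{Notation}
We fix an $\Ad(G)$-invariant scalar product on the Lie algebra $\mathfrak g$, and with it the bi-invariant distance $d$. The open ball of radius $r$ about $e$ is denoted by $D_r$. For every $E\subset G$, the set $ED_r=D_rE$ is the open $r$-neighbourhood of $E$. Bi-invariance also gives
\begin{equation}\label{eq:lipschitz}
d(xy,ab)\leq d(x,a)+d(y,b).
\end{equation}
We call $G$ semi-simple if $\mathfrak g$ has trivial centre.

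\section{Product sets via the heat flow}\label{sec:heat}

\subsection{Preliminaries}
Let $X_1,\ldots,X_{d_G}$ be an orthonormal basis of $\mathfrak g$. For any $x,y\in G$, the curves $s\mapsto xe^{sX_i}y$ are geodesics through $xy$ with orthonormal velocities. So, for smooth $\phi$ and with derivatives taken at $s=0$,
\begin{equation}\label{eq:laplacian}
\Delta\phi(xy)=\sum_i\frac{d^2}{ds^2}\phi(xe^{sX_i}y),\qquad
|\nabla\phi(xy)|^2=\sum_i\Big(\frac{d}{ds}\phi(xe^{sX_i}y)\Big)^2.
\end{equation}

For $t>0$ the operator $P_t$ has a smooth, positive, symmetric kernel with respect to $\mu$. It commutes with left and right translations and with inversion, since these are isometries. If $f$ is continuous and positive, then $P_tf(x)$ is continuous and positive on $[0,\infty)\times G$, and it is a smooth solution of the heat equation for $t>0$. If $\omega$ is a finite measure, then $P_t\omega$ is a smooth function, and the symmetry of the kernel gives
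\begin{equation}\label{eq:symmetry}
\int_GP_t\mathbf 1_E\,d\omega=\int_EP_t\omega\,d\mu\qquad\text{for Borel }E\subset G.
\end{equation}

\subsection{The maximum principle}

\begin{proof}[Proof of Theorem \ref{thm:heat}]
Put $\lambda':=1-\lambda$. For $j\geq1$ consider the positive continuous functions
\[f(x):=e^{-jd(x,A)/\lambda},\qquad g(y):=e^{-jd(y,B)/\lambda'},\qquad h(z):=e^{-jd(z,AB)}.\]
By \eqref{eq:lipschitz} they satisfy $h(xy)\geq f(x)^\lambda g(y)^{\lambda'}$. As $j\to\infty$ they decrease to $\mathbf 1_A$, $\mathbf 1_B$ and $\mathbf 1_{AB}$. Set
\[u:=\log P_{\lambda^2t}f,\qquad v:=\log P_{\lambda'^2t}g,\qquad w:=\log P_th.\]
By dominated convergence it suffices to show, for each $j$, that
\[\Phi(t,x,y):=w(t,xy)-\lambda u(t,x)-\lambda'v(t,y)\]
is non-negative. We know that it is non-negative at $t=0$.

Let $t>0$ and suppose that $(x,y)$ minimises $\Phi(t,\cdot,\cdot)$. We evaluate $u$, $v$, $w$ and their derivatives at $x$, $y$, $xy$ respectively. The first derivatives of $\Phi$ along $(xe^{sX_i},y)$ and along $(x,e^{sX_i}y)$ vanish. In both cases the product of the two coordinates is $xe^{sX_i}y$, so \eqref{eq:laplacian} gives
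\[|\nabla w|^2=\lambda^2|\nabla u|^2=\lambda'^2|\nabla v|^2.\]
The second derivative of $\Phi$ along $(xe^{\lambda sX_i},e^{\lambda'sX_i}y)$ is non-negative, and the product of the coordinates is again $xe^{sX_i}y$. Summing over $i$ gives
\[\Delta w-\lambda^3\Delta u-\lambda'^3\Delta v\geq0.\]
The heat equation reads $\partial_tw=\Delta w+|\nabla w|^2$. The same equation holds for $u$ and $v$, with the right-hand side multiplied by $\lambda^2$ and $\lambda'^2$. Hence, at $(t,x,y)$,
\begin{align*}
\partial_t\Phi&=\left(\Delta w-\lambda^3\Delta u-\lambda'^3\Delta v\right)+\left(|\nabla w|^2-\lambda^3|\nabla u|^2-\lambda'^3|\nabla v|^2\right)\\
&\geq(1-\lambda-\lambda')|\nabla w|^2=0.
\end{align*}

Now let $T,\eta>0$. The function $\Phi+\eta t$ attains its minimum on $[0,T]\times G\times G$. At a minimum with $t>0$ we would have $\partial_t\Phi\leq-\eta$, which we have just excluded. So the minimum is attained at $t=0$ and is non-negative. Letting $\eta\to0$ gives $\Phi\geq0$.
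\end{proof}

\section{Approximate subgroups and their limits}\label{sec:approx}

In this section $G$ is semi-simple.

\subsection{Preliminaries}
A \emph{$K$-approximate subgroup} is a non-empty set $\Lambda=\Lambda^{-1}\subset G$ such that $\Lambda^2\subset X\Lambda$ for some $X\subset G$ with $|X|\leq K$. By induction, $\Lambda^{m+1}\subset X^m\Lambda$. We use the following two general results.

\begin{theorem}[Tao, {\cite[Thm.~4.6]{Tao}}]\label{thm:tao}
For every $K\geq1$ there is $L\geq1$ with the following property. If $U,V\subset G$ are non-empty open sets with $\mu(UV)\leq K\sqrt{\mu(U)\mu(V)}$, then there are an open $L$-approximate subgroup $Q$ with $\mu(Q)\leq L\sqrt{\mu(U)\mu(V)}$ and a set $Y$ with $|Y|\leq L$ such that $U\subset YQ$ and $V\subset QY$.
\end{theorem}

\begin{theorem}[Cartan's theorem in local form, {\cite[Ch.~III, \S8.2, Thm.~2]{Bourbaki}}]\label{thm:cartan}
Let $U$ be a symmetric open neighbourhood of $e$. Let $S$ be a non-empty relatively closed subset of $U$ such that $xy^{-1}\in S$ whenever $x,y\in S$ and $xy^{-1}\in U$. Then $S$ is a local Lie subgroup: there are a Lie subalgebra $\mathfrak h\subset\mathfrak g$ and a neighbourhood $W$ of $0$ in $\mathfrak g$ with $S\cap\exp W=\exp(\mathfrak h\cap W)$.
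\end{theorem}

\subsection{Thickening an approximate subgroup}

\begin{lemma}[Quasirandomness]\label{lem:ball}
For every $\eta>0$ there is $\rho>0$ such that, for every Borel set $E\subset G$ with $\mu(E)\geq\eta$, the set $E^3$ contains a ball of radius $\rho$.
\end{lemma}

\begin{proof}
For an irreducible unitary representation $\pi$ of dimension $d_\pi$, put $M_\pi:=\int_E\pi(x)^*\,d\mu(x)$. With the Hilbert--Schmidt norm, Parseval's identity gives $\sum_\pi d_\pi\lVert M_\pi\rVert^2=\mu(E)\leq1$. In particular $\lVert M_\pi\rVert\leq d_\pi^{-1/2}$. The continuous function $\phi_E:=\mathbf 1_E*\mathbf 1_E*\mathbf 1_E$ has the Fourier expansion
\[\phi_E(x)=\sum_\pi d_\pi\tr\left(M_\pi^3\pi(x)\right).\]
For any $R\geq1$, the absolute values of the terms with $d_\pi>R$ sum to at most
\[\sum_{d_\pi>R}d_\pi\lVert M_\pi\rVert^3\leq R^{-1/2}\sum_\pi d_\pi\lVert M_\pi\rVert^2\leq R^{-1/2}.\]
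Since $G$ is semi-simple, the Weyl dimension formula shows that only finitely many $\pi$ have $d_\pi\leq R$. Their coefficients are bounded independently of $E$. So the functions $\phi_E$, as $E$ ranges over all Borel sets, are uniformly equicontinuous.

If $\mu(E)\geq\eta$, then $\phi_E$ has mean at least $\eta^3$, so it is at least $\eta^3$ at some point. It is therefore positive on a ball whose radius depends only on $G$ and $\eta$. As $\phi_E$ vanishes outside $E^3$, this ball lies in $E^3$.
\end{proof}

Since $G$ is a compact Riemannian manifold, there is $N=N(G)$ such that, for every $r>0$, the ball $D_{9r}$ is covered by $N$ right translates of $D_r$. The point of the next lemma is that $\rho$ does not depend on $\Lambda$.

\begin{lemma}[Thickening]\label{lem:thick}
Let $0<\eta<1$ and let $\rho$ be given by Lemma \ref{lem:ball}. Every compact $K$-approximate subgroup $\Lambda$ with $\mu(\Lambda)<\eta$ satisfies
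\[\mu(\Lambda D_\rho)\leq K^3N\eta.\]
\end{lemma}

\begin{proof}
The measure of $\Lambda D_r$ tends to $\mu(\Lambda)<\eta$ as $r\to0$, and equals $1$ for large $r$. So there is $r>0$ with
\[\mu(\Lambda D_r)<\eta\leq\mu(\Lambda D_{3r}).\]
By Lemma \ref{lem:ball}, some ball $D_\rho x$ lies in $(\Lambda D_{3r})^3\subset\Lambda^3D_{9r}$. With $X$ as in the definition of an approximate subgroup, we get
\[\Lambda D_\rho x\subset\Lambda^4D_{9r}\subset X^3\Lambda D_{9r}.\]
The last set has measure at most $K^3N\mu(\Lambda D_r)\leq K^3N\eta$.
\end{proof}

\subsection{Approximate subgroups of measure zero}

\begin{lemma}\label{lem:null}
A compact approximate subgroup $\Lambda$ with $\mu(\Lambda)=0$ is contained in finitely many left cosets of a proper closed subgroup.
\end{lemma}

\begin{proof}
Cover $\Lambda^4$ by finitely many of the compact sets $x\Lambda$, $x\in G$. Choose an open ball $U$ about $e$ that misses those which do not contain $e$. If $e\in x\Lambda$, then $x\in\Lambda$ and so $x\Lambda\subset\Lambda^2$. Hence $\Lambda^4\cap U\subset\Lambda^2$, and Theorem \ref{thm:cartan} applies to $S:=\Lambda^2\cap U$. Let $\mathfrak h$ be the resulting subalgebra, and let $V$ be an open neighbourhood of $e$ with $\Lambda^2\cap V\subset\exp\mathfrak h$. Since $\mu(\Lambda^2)=0$, we have $\mathfrak h\neq\mathfrak g$.

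Let $H$ be the closure of the group generated by $\exp\mathfrak h$, so that $\Ad(H)$ preserves $\mathfrak h$. Suppose that $H=G$. Then $\mathfrak h$ and $\mathfrak h^\perp$ are ideals, so $[\mathfrak h,\mathfrak h^\perp]=0$. Thus $\exp\mathfrak h$, and with it $H=G$, acts trivially on $\mathfrak h^\perp\neq0$. This contradicts semi-simplicity, so $H$ is proper.

For $x\in\Lambda$ we have $\Lambda\cap xV\subset x(\Lambda^2\cap V)\subset xH$. Finitely many of these sets cover $\Lambda$, by compactness.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem \ref{thm:inverse}]
Choose $r_n>0$ so small that passing from $A_n$, $B_n$, $A_nB_n$ to $A_nD_{r_n}$, $B_nD_{r_n}$, $A_nB_nD_{2r_n}$ at most doubles each measure. Apply Theorem \ref{thm:tao} to $A_nD_{r_n}$ and $B_nD_{r_n}$, with $2K$ in place of $K$. We obtain open $L$-approximate subgroups $Q_n$ with $\mu(Q_n)\to0$, and sets $Y_n$ with at most $2L$ elements, such that $A_n\cup B_n^{-1}\subset Y_nQ_n$.

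The closure $\Lambda_n$ of $Q_n$ is a compact $L$-approximate subgroup, say $\Lambda_n^2\subset X_n\Lambda_n$ with $|X_n|\leq L$. Since $Q_n^2$ is a neighbourhood of $e$, we have $\Lambda_n\subset Q_n^3$, and so $\mu(\Lambda_n)\leq L^2\mu(Q_n)\to0$.

Pass to a subsequence along which $\Lambda_n$, $X_n$, $Y_n$ converge in the Hausdorff metric, to $\Lambda$, $X$, $Y$. The sets $X$ and $Y$ are finite. By \eqref{eq:lipschitz}, products of sets pass to the limit, so $\Lambda$ is a compact symmetric set with $\Lambda^2\subset X\Lambda$.

Let $0<\eta<1$ and take $\rho$ from Lemma \ref{lem:ball}. For large $n$ we have $\mu(\Lambda_n)<\eta$ and $\Lambda\subset\Lambda_nD_\rho$, so Lemma \ref{lem:thick} gives $\mu(\Lambda)\leq L^3N\eta$. As $\eta$ is arbitrary, $\mu(\Lambda)=0$. By Lemma \ref{lem:null}, $Y\Lambda\subset FH$ for a finite set $F$ and a proper closed subgroup $H$. The theorem follows, because $A_n\cup B_n^{-1}\subset Y_n\Lambda_n$ and $Y_n\Lambda_n\to Y\Lambda$.
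\end{proof}

\section{Products of small subsets}\label{sec:products}

\subsection{Heat released from finitely many cosets}
Let $M$ be a closed connected Riemannian manifold of dimension $k\geq1$, and let $\kappa_t$ be its heat kernel with respect to the normalised volume. We recall two standard facts \cite[Ch.~VI]{Chavel}. As $t\to0$, we have $\kappa_t(z,z)\sim\vol(M)(4\pi t)^{-k/2}$, and $\kappa_t\to0$ uniformly on compact sets disjoint from the diagonal.

\begin{lemma}\label{lem:kernel}
Let $H\subset G$ be a closed subgroup of codimension $k\geq1$ and let $F\subset G$ be finite and non-empty. There are a finite positive measure $\omega$ on $G$ and $c>0$ such that
\[\min_{FH}P_t\omega\sim\max_GP_t\omega\sim ct^{-k/2}\qquad\text{as }t\to0.\]
\end{lemma}

\begin{proof}
Give $M:=G/H$ the quotient metric, whose geodesics are the curves $s\mapsto xe^{sX}H$ with $X\in\operatorname{Lie}(H)^\perp$. Using \eqref{eq:laplacian} with $y=e$ and a basis adapted to $\operatorname{Lie}(H)$, we see that $\Delta$ acts on right $H$-invariant functions as the Laplacian of $M$. So $P_t$ acts on them as the heat semigroup of $M$.

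Let $z_1,\ldots,z_m\in M$ be the distinct cosets contained in $FH$. Let $\omega$ be the sum of the right $H$-invariant probability measures on these cosets. Then
\[P_t\omega(x)=\sum_{i=1}^m\kappa_t(xH,z_i).\]
By homogeneity, $\kappa(t):=\kappa_t(z,z)$ does not depend on $z$, and $\kappa(t)\sim ct^{-k/2}$. The semigroup property and the Cauchy--Schwarz inequality give $0<\kappa_t(z,z')\leq\kappa(t)$ for all $z,z'$.

If $x\in FH$, one term of the sum equals $\kappa(t)$, so $P_t\omega(x)\geq\kappa(t)$. For arbitrary $x$, all but at most one of the $z_i$ lie at distance at least $\frac12\min_{j\neq l}d(z_j,z_l)$ from $xH$. Hence $P_t\omega(x)\leq\kappa(t)+o(1)$, uniformly in $x$.
\end{proof}

\subsection{The inequality near a subgroup}

\begin{proposition}\label{prop:near}
Let $H$, $k$ and $F$ be as in Lemma \ref{lem:kernel}, and let $\lambda,\epsilon\in(0,1)$. There is $\delta>0$ such that all non-empty compact sets $A,B$ with $A\cup B^{-1}\subset FHD_\delta$ satisfy
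\[\mu(AB)\geq(1-\epsilon)\min\left\{\frac{\mu(A)}{\lambda^k},\frac{\mu(B)}{(1-\lambda)^k}\right\}.\]
\end{proposition}

\begin{proof}
Take $\omega$ from Lemma \ref{lem:kernel}. For fixed $s>0$, the ratio of $\min_{FH}P_{s^2t}\omega$ to $\max_GP_t\omega$ tends to $s^{-k}$ as $t\to0$. So we may fix first $t$, and then by continuity $\delta$, such that
\begin{equation}\label{eq:ratio}
P_{s^2t}\omega\geq(1-\epsilon)s^{-k}\max_GP_t\omega\quad\text{on }FHD_\delta,\qquad\text{for }s\in\{\lambda,1-\lambda\}.
\end{equation}

Replacing $(A,B,\lambda)$ by $(B^{-1},A^{-1},1-\lambda)$ changes neither the hypothesis, nor \eqref{eq:ratio}, nor the conclusion. It exchanges the maxima of $P_{\lambda^2t}\mathbf 1_A$ and $P_{(1-\lambda)^2t}\mathbf 1_B$. We may therefore assume that the second maximum is at least the first. Let $y$ be a point where the second is attained. By Theorem \ref{thm:heat},
\[P_t\mathbf 1_{ABy^{-1}}(x)=P_t\mathbf 1_{AB}(xy)\geq P_{\lambda^2t}\mathbf 1_A(x)\qquad\text{for all }x\in G.\]
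Integrating against $\omega$ and using \eqref{eq:symmetry}, we obtain
\[\int_{ABy^{-1}}P_t\omega\,d\mu\geq\int_AP_{\lambda^2t}\omega\,d\mu.\]
The left-hand side is at most $\mu(AB)\max_GP_t\omega$. By \eqref{eq:ratio}, the right-hand side is at least $(1-\epsilon)\lambda^{-k}\mu(A)\max_GP_t\omega$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:BM}]
If $G$ is not semi-simple, it has a surjective homomorphism onto the circle, whose kernel has codimension $1$. Then $q=1$, and \eqref{eq:kemperman} gives the result with $\alpha=1/2$.

Let $G$ be semi-simple and suppose that the theorem fails for some $\epsilon\in(0,1)$. Then there are non-empty compact sets $A_n,B_n$ such that $s_n:=\mu(A_n)^{1/q}+\mu(B_n)^{1/q}$ tends to $0$ and
\begin{equation}\label{eq:counter}
\mu(A_nB_n)<(1-\epsilon)^qs_n^q.
\end{equation}
In particular $s_n>0$. Write $\mu(A_n)=\lambda_n^qs_n^q$ and $\mu(B_n)=(1-\lambda_n)^qs_n^q$ with $\lambda_n\in[0,1]$. The set $A_nB_n$ contains a translate of $A_n$ and a translate of $B_n$, so \eqref{eq:counter} forces $\epsilon<\lambda_n<1-\epsilon$. Hence both sets have positive measure and
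\[\mu(A_nB_n)\leq s_n^q\leq\epsilon^{-q}\sqrt{\mu(A_n)\mu(B_n)}.\]

Pass to a subsequence along which $\lambda_n\to\lambda\in(0,1)$ and the conclusion of Theorem \ref{thm:inverse} holds. The subgroup $H$ in that conclusion has codimension $k\geq q\geq1$. For large $n$, Proposition \ref{prop:near} with $\epsilon/2$ in place of $\epsilon$ gives
\[\frac{\mu(A_nB_n)}{s_n^q}\geq\left(1-\frac\epsilon2\right)\min\left\{\frac{\lambda_n^q}{\lambda^k},\frac{(1-\lambda_n)^q}{(1-\lambda)^k}\right\}.\]
The minimum tends to $\min\{\lambda^{q-k},(1-\lambda)^{q-k}\}\geq1$. Together with \eqref{eq:counter}, this yields $1-\epsilon/2\leq(1-\epsilon)^q\leq1-\epsilon$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:doubling}]
We may assume that $A$ is non-empty. Choose $\epsilon'\in(0,1)$ with $2^q(1-\epsilon')^q\geq2^q-\epsilon$, and apply Theorem \ref{thm:BM} with $\epsilon'$ and $B=A$.
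\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{Dependence of the threshold}
Up to isomorphism there are finitely many compact connected semi-simple groups of each dimension, and $\alpha=1/2$ works for all other groups. So $\alpha$ can be chosen to depend only on $d_G$ and $\epsilon$. Because Theorem \ref{thm:inverse} is proved by compactness, we obtain no explicit value of $\alpha$ and no bound on $|F|$. The quantitative statements of \cite{Machado,MachadoAsym} are not reproved here.

\subsection{The role of semi-simplicity}
Theorem \ref{thm:heat} and Proposition \ref{prop:near} hold in every compact connected Lie group. Semi-simplicity is used only in Lemmas \ref{lem:ball} and \ref{lem:null}, and neither lemma requires a decomposition into simple factors. Theorem \ref{thm:inverse} does fail without it. On the circle, the preimages of an arc of length $1/n$ under $z\mapsto z^n$ have doubling $2$ and measure tending to $0$, yet they become dense.

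\end{document}
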